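\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\EE{{\mathbb E}}
\newcommand\KK{{\cal K}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Tur\'an densities of complete hypergraphs\\ at every scale of uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi(K_t^{(k)},\eps)$ be the threshold density that forces the complete hypergraph $K_t^{(k)}$
when it is imposed on every set containing at least an $\eps$-fraction of the vertices of a large host hypergraph.
Computing it for $\eps=1$ is Tur\'an's problem.
Computing its limit as $\eps\to 0$ is the uniform Tur\'an problem of Erd\H os and S\'os,
which has recently been solved for the tetrahedron.
We determine the order of magnitude of the threshold for all complete hypergraphs and all $\eps$:
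\[1-\pi\big(K_t^{(k)},\eps\big)=\Theta_k\left(\frac{\min\{t,\log(e/\eps)\}}{t^{k-1}}\right).\]
When $1\ll\log(1/\eps)\ll t$, our bounds differ by a factor of $k+o(1)$,
and the lower bound comes with a count of cliques that is asymptotically optimal in the exponent.
We also determine the order of magnitude for all the higher-order densities of Reiher, R\"odl and Schacht.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{Tur\'an density} $\pi(F)$ of a $k$-uniform hypergraph $F$, or \emph{$k$-graph} for short,
is the edge density above which every large $k$-graph contains $F$.
The central instance is the complete $k$-graph $K_t^{(k)}$ on $t$ vertices.
Its Tur\'an density is not known for any $t>k\ge 3$; see the surveys~\cite{Kee11,Sid95}.
The order of magnitude of $1-\pi(K_t^{(k)})$ for fixed $k$ is $t^{-(k-1)}$,
by a construction of Tur\'an and the following bound of de Caen~\cite{Cae83}:
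\begin{equation}
1-\pi\big(K_t^{(k)}\big)\ge\binom{t-1}{k-1}^{-1}.\label{eq:deCaen}
\end{equation}

Tur\'an's construction has large independent sets,
and Erd\H os and S\'os~\cite{ErdS82,Erd90} asked what happens when sparse spots are forbidden.
An $n$-vertex $k$-graph is \emph{$(d,\eps)$-dense} if each set $U$ of at least $\eps n$ vertices spans at least $d\binom{|U|}{k}$ edges.
For $\eps\in(0,1]$, let $\pi(F,\eps)$ be the infimum of all $d\ge 0$ such that every sufficiently large $(d,\eps)$-dense $k$-graph contains $F$.
This function is non-decreasing in $\eps$, and $\pi(F,1)=\pi(F)$.
Its limit as $\eps\to 0$ is the \emph{uniform Tur\'an density} $\pi_u(F)$.

The uniform Tur\'an density of the broken tetrahedron was found in~\cite{GleKV16,ReiRS18a},
and Lamaison~\cite{Lam24} proved that palettes determine $\pi_u(F)$ for every $3$-graph $F$.
Very recently, Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW26} and, independently, Buci\'c~\cite{Buc26}
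showed that $\pi_u(K_4^{(3)})=1/2$.
This matches a construction of R\"odl~\cite{Rod86}, which gives $\pi_u(K_t^{(3)})\ge 1-1/(t-2)$ for every $t$.
We refer to~\cite{Rei20} for a survey.

The two problems are the endpoints of a single family,
and for large cliques the constructions at the endpoints differ by a factor of order $t$ in the density of non-edges.
It is natural to ask how one regime turns into the other.
For graphs, the dependence on $\eps$ is the subject of the local density problems studied in~\cite{ErdFRS94,KeeS03},
and its order of magnitude for large cliques follows from a greedy argument going back to Erd\H os and Szemer\'edi~\cite{ErdS72}.
We are not aware of an earlier result on this dependence for complete hypergraphs.
Our main result describes the whole family up to a constant factor. All logarithms are natural.

\begin{restatable}[Complete hypergraphs at every scale]{theorem}{thmmain}
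\label{thm:main}
For every $k\ge 3$, there exist $c,C>0$ such that all $t>k$ and all $\eps\in(0,1]$ satisfy
\[c\,\frac{\min\{t,\log(e/\eps)\}}{t^{k-1}}\le 1-\pi\big(K_t^{(k)},\eps\big)\le C\,\frac{\min\{t,\log(e/\eps)\}}{t^{k-1}}.\]
\end{restatable}

In particular, $1-\pi_u(K_t^{(k)})$ has order $t^{-(k-2)}$, which is the order in Tur\'an's problem for $(k-1)$-graphs.
This order is reached when $\eps$ is exponentially small in $t$, and not earlier.
Between the endpoints, we obtain much more precise constants.

\begin{restatable}{theorem}{thmmid}
\label{thm:mid}
For every $k\ge 3$ and $\gamma\in(0,1)$, there exists $A\ge 1$ such that
\[(1-\gamma)\,(k-1)!\,\frac{\log(1/\eps)}{t^{k-1}}\le 1-\pi\big(K_t^{(k)},\eps\big)\le(1+\gamma)\,k!\,\frac{\log(1/\eps)}{t^{k-1}}\]
whenever $A\le\log(1/\eps)\le t/A$.
\end{restatable}

In this range, the size of the largest guaranteed clique is thus determined up to a factor of $k^{1/(k-1)}+o(1)$.
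The lower bound in Theorem~\ref{thm:mid} follows from a counting result.

\begin{restatable}{theorem}{thmcount}
\label{thm:count}
Let $t>k\ge 3$, $\gamma\in(0,1]$ and $\beta,\eps>0$ satisfy
\[\beta\binom{t-2}{k-2}\le\frac{\gamma}{10k^{k+2}}\qquad\mbox{and}\qquad
  \eps\le\frac{\gamma}{20k}\exp\left(-(1+\gamma)\beta\binom{t-1}{k-1}\right).\]
Every $(1-\beta,\eps)$-dense $k$-graph with $n\ge 1/\eps$ vertices contains at least
\[\left(\exp\left(-(1+\gamma)\beta\binom{t}{k}\right)-\frac{t^2}{n}\right)n^t\]
labelled copies of $K_t^{(k)}$.
\end{restatable}

A binomial random $k$-graph shows that the exponent in the count is optimal up to the factor $1+\gamma$.
The constructions in Section~\ref{sec:constr} show that both assumptions are needed,
the first up to its constant and the second up to a factor of about $k$ in the exponent.

Reiher, R\"odl and Schacht~\cite{ReiRS18b} introduced a hierarchy of stronger density conditions;
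see~\cite{LinSWZ26} for recent progress.
For a $j$-graph $G$, let $\KK_k(G)$ be the family of $k$-sets that span cliques in $G$.
An $n$-vertex $k$-graph is \emph{$(d,\eta,j)$-dense} if, for every $j$-graph $G$ on the same vertex set,
at least $d|\KK_k(G)|-\eta n^k$ members of $\KK_k(G)$ are edges.
Let $\pi_j(F,\eta)$ be the infimum of all $d\ge 0$ such that every sufficiently large $(d,\eta,j)$-dense $k$-graph contains $F$,
and let $\pi_j(F)$ be its limit as $\eta\to 0$. We have $\pi_1(F)=\pi_u(F)$.
The logarithmic law of Theorem~\ref{thm:main} continues through the entire hierarchy.

\begin{restatable}{theorem}{thmhigh}
\label{thm:high}
For every $k\ge 3$, there exist $c,C>0$ such that
\[c\,\frac{\min\{t^j,\log(1/\eta)\}}{t^{k-1}}\le 1-\pi_j\big(K_t^{(k)},\eta\big)\le C\,\frac{\min\{t^j,\log(1/\eta)\}}{t^{k-1}}\]
whenever $2\le j<k<t$ and $0<\eta\le t^{-4k}$.
\end{restatable}

Hence, $1-\pi_j(K_t^{(k)})$ has order $t^{-(k-j-1)}$ for every $1\le j<k$.

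These results fall short of exact values.
In particular, they do not decide whether $\pi_u(K_5^{(3)})=2/3$,
and they leave a factor of $k$ open in Theorem~\ref{thm:mid}.
We also remark that the single limiting case $1-\pi_u(K_t^{(3)})=\Theta(1/t)$
can be derived from~\cite{Lam24} and the Lov\'asz Local Lemma~\cite{ErdL75}.

Our proofs use neither regularity nor computer assistance.
They rest on an optimization over all $k$-graphs with at most $t$ vertices, which combines two known ideas.
The first is the induction behind the Local Lemma, in the counting form popularized by Rosenfeld~\cite{Ros20}.
The second is the duplication of a vertex, as used by Zykov~\cite{Zyk49}, Moon and Moser~\cite{MooM62} and de Caen~\cite{Cae83}.
The argument is outlined in Section~\ref{sec:overview}.

\section{Constructions}
\label{sec:constr}

Two kinds of constructions compete in our results.
The first is the natural extension of R\"odl's construction~\cite{Rod86}, and it works at all scales simultaneously.

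\begin{lemma}
\label{lm:palette}
If $1\le j\le k-2$ and $t>k$, then $1-\pi_j(K_t^{(k)})\le(2k/t)^{k-j-1}$.
In particular, $1-\pi(K_t^{(k)},\eps)\le(2k/t)^{k-2}$ for every $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Set $q=\lfloor(t-j-1)/(k-j-1)\rfloor$, so that $q\ge t/(2k)$.
Color the $(j+1)$-subsets of $\{1,\ldots,n\}$ independently and uniformly with $q$ colors.
A $k$-set $v_1<\cdots<v_k$ is a non-edge if the $k-j$ sets $\{v_1,\ldots,v_j,v_i\}$, $i>j$, have the same color, and it is an edge otherwise.
Since $t-j>q(k-j-1)$, every set of $t$ vertices contains a non-edge that includes its first $j$ vertices.

Each $k$-set is a non-edge with probability $\beta=q^{-(k-j-1)}$,
and each color affects at most $n^{k-j-1}$ of the $k$-sets.
By the bounded differences inequality,
a fixed $j$-graph $G$ violates the definition of $(1-\beta,\eta,j)$-denseness with probability at most $\exp(-2\eta^2n^{j+1})$.
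There are at most $2^{n^j}$ choices of $G$,
so for every $\eta>0$ the $k$-graph is $(1-\beta,\eta,j)$-dense with positive probability when $n$ is large.
Finally, for any $d'<d$ and $\eps>0$, every large $(d,\eta,1)$-dense $k$-graph is $(d',\eps)$-dense provided that $\eta$ is small enough.
\end{proof}

The second construction is a blow-up of a random hypergraph.
Blow-ups of hypergraphs with small independence number were used in the codegree setting by Lo and Zhao~\cite{LoZ18}.
Some care is needed here, because a clique may use several vertices of one part,
and forbidding all $k$-sets that meet a part twice would cost too much density.

\begin{lemma}
\label{lm:blowup}
For every $k\ge 3$ and $\gamma>0$, there exists $A$ such that $A\le L\le t/A$ implies
\[1-\pi\big(K_t^{(k)},e^{-L}\big)\le(1+\gamma)\,k!\,L/t^{k-1}.\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/4)$ with $(1+\delta)(1-2\delta)^{-k}+\delta<1+\gamma$.
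Set $K_1=3(2k^2)^{k-1}/\delta$, choose $K_2\ge 1$ with $2K_1/K_2+25/(\delta K_2^{k-1})\le\delta$,
and let $A$ be large in terms of all these constants. Note that $t\ge A^2$. Define
\[M=\lceil K_2te^L\rceil,\qquad \beta_1=\frac{k!\,L}{(1-2\delta)^kt^{k-1}},\qquad\beta_2=\frac{K_1L}{t^{k-2}}.\]
Both $\beta_1$ and $\beta_2$ are at most $1$, as $L\le t/A$.
Write $[M]=\{1,\ldots,M\}$.
Let $B_1$ contain each $k$-subset of $[M]$ with probability $\beta_1$.
Let $B_2$ contain each pair $(a,T)$, where $a\in[M]$ and $T$ is a $(k-2)$-subset of $[M]\setminus\{a\}$, with probability $\beta_2$.
All choices are independent.
For $W\subseteq[M]$, let $B_i(W)$ be the number of members of $B_i$ that use only elements of $W$.
Set $h(w)=(6/\delta)\,w\log(eM/w)$ and $h(0)=0$; this function is concave on $[0,M]$.

We claim that the following three properties hold simultaneously with positive probability.
\begin{itemize}
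\item[(P1)] Every set of $s=\lceil(1-\delta)t\rceil$ elements contains a member of $B_1$.
\item[(P2)] Whenever $R\subseteq S\subseteq[M]$, $|R|=\lceil\delta t/k\rceil$ and $|S|=\lceil t/k\rceil$,
            some $(a,T)\in B_2$ has $a\in R$ and $T\subseteq S$.
\item[(P3)] Every $W\subseteq[M]$ of size $w$ satisfies
            \[B_1(W)\le(1+\delta)\beta_1\binom{w}{k}+h(w),\qquad B_2(W)\le 2\beta_2(k-1)\binom{w}{k-1}+h(w).\]
\end{itemize}
We have $\binom{M}{s}\le(4eK_2e^L)^s$ and
\[\beta_1\binom{s}{k}\ge\beta_1s\,\frac{((1-2\delta)t)^{k-1}}{k!}\ge(1+2\delta)sL.\]
So (P1) fails with probability at most $\exp\big(s(\log(4eK_2)-2\delta L)\big)\le 1/10$.

In (P2), there are at most $(4ekK_2e^L)^{\lceil t/k\rceil}\le e^{2tL}$ choices of $R$ and $S$.
Each choice offers $|R|\binom{|S|-1}{k-2}\ge\delta t^{k-1}/(2k^2)^{k-1}$ pairs $(a,T)$.
So (P2) fails with probability at most $e^{2tL-3tL}\le 1/10$.

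By the Chernoff bound, a binomial variable $X$ exceeds $(1+\delta)\EE X+z$ with probability at most $(1+\delta)^{-z}\le e^{-\delta z/2}$.
Hence, (P3) fails with probability at most
\[2\sum_{w=1}^M\binom{M}{w}\left(\frac{eM}{w}\right)^{-3w}\le 2\sum_{w\ge 1}e^{-2w}<\frac13.\]
This proves the claim, and we fix $B_1$ and $B_2$ accordingly.

Let $H$ have parts $V_1,\ldots,V_M$, each with $m$ vertices, where $m$ is large. A $k$-set is a non-edge of $H$ exactly if
\begin{itemize}
\item[(a)] it meets $k$ parts, and their indices form a member of $B_1$, or
\item[(b)] for some $(a,T)\in B_2$, it has two vertices in $V_a$ and one in each $V_i$ with $i\in T$, or
\item[(c)] it lies in a single part.
\end{itemize}
Suppose that $H$ has a clique on $t$ vertices.
Let $S$ index the parts that the clique meets, and let $R$ index those that it meets at least twice.
By (c), we have $|S|\ge t/k$ and $t\le|S|+(k-2)|R|$.
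By (a) and (P1), we have $|S|<(1-\delta)t$, and so $|R|\ge\delta t/k$.
Applying (P2) to suitable subsets of $R$ and $S$ gives a non-edge of type (b) in the clique, a contradiction.

It remains to bound the number of non-edges in a set $U$ with $|U|\ge e^{-L}mM$.
Set $\sigma=|U|/m$, so that $\sigma\ge e^{-L}M\ge K_2t$.
Let $W$ contain each $a\in[M]$ independently with probability $|U\cap V_a|/m$.
The numbers of non-edges of types (a), (b) and (c) in $U$ are at most $m^k\EE B_1(W)$, $m^k\EE B_2(W)$ and $m^k\sigma$, respectively.
Moreover, $\EE\binom{|W|}{i}\le\sigma^i/i!$ for every $i$, and $\EE h(|W|)\le h(\sigma)\le 12\sigma L/\delta$.
By (P3), the total number of non-edges in $U$ is at most
\[m^k\left((1+\delta)\beta_1\frac{\sigma^k}{k!}+2\beta_2\sigma^{k-1}+\frac{25\sigma L}{\delta}\right)
  \le\frac{|U|^k}{k!}\left((1+\delta)(1-2\delta)^{-k}+\delta\right)\frac{k!\,L}{t^{k-1}},\]
where we used $\sigma\ge K_2t$ and the choice of $K_2$.
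Since $|U|\ge m$ and $m$ is large, this is at most $(1+\gamma)\,k!\,Lt^{-(k-1)}\binom{|U|}{k}$.
\end{proof}

A cruder version suffices for the higher-order densities.

\begin{lemma}
\label{lm:blowup-high}
If $2\le j<k<t$ and $0<\eta\le t^{-4k}$, then
\[1-\pi_j\big(K_t^{(k)},\eta\big)\le 8k^k\log(1/\eta)/t^{k-1}.\]
\end{lemma}

\begin{proof}
Set $M=\lceil\eta^{-3}\rceil$ and $\beta=2t\log M/\binom{t}{k}$.
Then $\beta\le 8k^k\log(1/\eta)/t^{k-1}$, and we may assume that $\beta<1$.
Let $B$ contain each $k$-subset of $[M]$ independently with probability $\beta$.
The probability that some $t$-set contains no member of $B$ is at most $M^te^{-2t\log M}\le 1/4$.
By Hoeffding's inequality, the probability that some $j$-graph $G'$ on $[M]$ violates
\begin{equation}
|B\cap\KK_k(G')|\le\beta|\KK_k(G')|+\eta M^k/2\label{eq:disc}
\end{equation}
is at most $2^{M^{k-1}}\exp(-\eta^2M^k/2)\le 1/4$. Fix $B$ for which neither event occurs.

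Let $H$ have $M$ parts of size $m$, and set $n=mM$.
The edges of $H$ are the $k$-sets that meet $k$ parts whose indices do not form a member of $B$.
This $k$-graph is $K_t^{(k)}$-free.
Given a $j$-graph $G$ on its vertex set,
pick one random vertex from each part, apply \eqref{eq:disc} to the induced subhypergraph of $G$, and take expectations.
It follows that at most $\beta|\KK_k(G)|+\eta n^k/2$ members of $\KK_k(G)$ are non-edges meeting $k$ parts.
At most $n^k/M\le\eta n^k/2$ of all $k$-sets meet some part twice.
Hence, $H$ is $(1-\beta,\eta,j)$-dense for every $m$.
\end{proof}

\section{Proof overview}
\label{sec:overview}

Consider first a random $k$-graph in which non-edges have probability $\beta$.
A typical clique with $s$ vertices is extended by a fraction of about $\exp(-\beta\binom{s}{k-1})$ of the vertices,
and two such extensions are compatible with probability about $\exp(-\beta\binom{s}{k-2})$.
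The two assumptions of Theorem~\ref{thm:count} say that the first quantity stays above $\eps$ and the second stays close to $1$.

For graphs, this heuristic becomes a proof by choosing the vertices one at a time.
For hypergraphs, the density assumption says nothing about the link of a vertex that has already been chosen,
and this link may be empty on a later set of candidates.
We therefore never fix a vertex. Instead, we work with the probability $Z(F)$ that a random map sends no edge of a $k$-graph $F$ to a non-edge of the host.
Among all $k$-graphs $F$ with at most $t$ vertices, we choose one that maximizes
\[\log Z(F)+(1+\gamma)\beta\binom{v(F)}{k}-p\,\overline{e}(F).\]
Here $v(F)$ is the number of vertices, $\overline{e}(F)$ is the number of missing edges, and $p$ is a large constant multiple of $\beta$.

Maximality limits how much $Z(F)$ can grow when edges or vertices are deleted.
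To estimate the cost of adding a missing edge $e$, we delete all edges that meet $e$ in at least two vertices.
The vertices of $e$ then range independently over $k$ sets, which are typically large, and the density assumption applies.
The $k$ sets may be different, which loses a factor of $k^k$.
The choice of $p$ absorbs this loss, and it follows that the maximizer is complete.

If the maximizer has fewer than $t$ vertices, we duplicate one of them.
For each edge missing from the resulting $k$-graph, the $k$ sets above coincide, so the factor $k^k$ does not appear.
This allows us to add all missing edges and to obtain a larger maximizer.
The reason for penalizing missing edges, and not rewarding present ones,
is that the large constant in $p$ then does not affect the cost of deleting a vertex.
This is what gives the constant $(k-1)!$ in Theorem~\ref{thm:mid}.

\section{Preliminaries}
\label{sec:prelim}

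Throughout this section and the next one, $H$ is a $k$-graph on a set $V$ of $n$ vertices.
We write $\mu$ for the uniform probability measure on $V$ and on its powers.
A $k$-tuple of vertices is \emph{bad} if its entries are distinct and form a non-edge of $H$.
For $X\subseteq V^k$, let $b(X)$ be the measure of the set of bad tuples in $X$.

\begin{lemma}
\label{lm:product}
Suppose that $H$ is $(1-\beta,\eps)$-dense and $n\ge 1/\eps$. All sets $U_1,\ldots,U_k\subseteq V$ satisfy
\[b(U_1\times\cdots\times U_k)\le K\beta\prod_{i=1}^k\big(\mu(U_i)+2\eps\big)\]
with $K=k^k$. If $U_1=\cdots=U_k$, then the same holds with $K=1$.
\end{lemma}

\begin{proof}
Set $m=\lceil\eps n\rceil\le 2\eps n$.
Enlarge each $U_i$ with fewer than $m$ vertices to size $m$, treating equal sets in the same way.
It suffices to show that the product of the enlarged sets contains at most $K\beta\prod_i|U_i|$ bad tuples.

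If $|U|\ge m$, then $U^k$ contains at most $k!\,\beta\binom{|U|}{k}\le\beta|U|^k$ bad tuples. This settles the case of equal sets.
In general, choose independent uniformly random $m$-subsets $W_i\subseteq U_i$.
Their union has between $m$ and $km$ vertices, so $W_1\times\cdots\times W_k$ contains at most $\beta(km)^k$ bad tuples.
Each tuple of $U_1\times\cdots\times U_k$ belongs to this product with probability $m^k/\prod_i|U_i|$, and the bound follows.
\end{proof}

A \emph{$j$-cylinder} is a set of the form
\[X=\big\{x\in V^k:(x_i)_{i\in J}\in G_J\mbox{ for every $j$-subset $J$ of $\{1,\ldots,k\}$}\big\},\]
where $G_J\subseteq V^J$ for each $J$.
The next lemma is essentially contained in~\cite{ReiRS18b}.

\begin{lemma}
\label{lm:cylinder}
If $j\ge 2$ and $H$ is $(1-\beta,\eta,j)$-dense, then $b(X)\le\beta\mu(X)+k^k\eta$ for every $j$-cylinder $X$.
\end{lemma}

\begin{proof}
Assign each vertex independently and uniformly to one of $k$ parts $V_1,\ldots,V_k$.
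Let $G$ consist of all sets $\{x_i:i\in J\}$ such that $(x_i)_{i\in J}\in G_J$ and $x_i\in V_i$ for every $i\in J$.
Since $j\ge 2$, any two vertices of a member of $\KK_k(G)$ lie in different parts.
So the members of $\KK_k(G)$ correspond exactly to the tuples in $X\cap(V_1\times\cdots\times V_k)$.
At most $\beta|\KK_k(G)|+\eta n^k$ of them are bad.
A tuple with distinct entries lies in $V_1\times\cdots\times V_k$ with probability $k^{-k}$,
so taking expectations completes the proof.
\end{proof}

A \emph{template} is a $k$-graph with at most $t$ vertices.
A map $x:V(F)\to V$ \emph{respects} a template $F$ if it sends no edge of $F$ to a bad tuple.
Let $Z(F)$ be the probability that a uniformly random map respects $F$.
Constant maps respect $F$, so $Z(F)>0$. The template with no vertices has $Z(F)=1$.

For a $k$-set $e\subseteq V(F)$ that is not an edge of $F$,
let $\theta(F,e)$ be the probability that $e$ is sent to a bad tuple, conditioned on the map respecting $F$. Thus,
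\begin{equation}
Z(F+e)=(1-\theta(F,e))Z(F).\label{eq:add}
\end{equation}
Every injective map that respects $K_t^{(k)}$ is a labelled copy of it, and at most $t^2n^{t-1}$ maps are not injective. Hence,
\begin{equation}
\mbox{$H$ contains at least $\big(Z(K_t^{(k)})-t^2/n\big)n^t$ labelled copies of $K_t^{(k)}$.}\label{eq:copies}
\end{equation}
We will repeatedly use that $-\log(1-y)\le y/(1-y)$ for $0\le y<1$.

\section{Optimal templates}
\label{sec:templates}

We first present the optimization in its simpler form, where the vertex set of the template is fixed.

\subsection{Simple optimization argument}

\begin{lemma}
\label{lm:high}
Let $2\le j<k<t$ and $0<\eta\le t^{-4k}$, and set
\[p=2^{-k-2}\,\frac{\min\{t^j,\log(1/\eta)\}}{t^{k-1}}.\]
If $H$ is $(1-p/8,\eta,j)$-dense, then $Z(K_t^{(k)})\ge\exp\big(-p\binom{t}{k}\big)$.
\end{lemma}

\begin{proof}
Among the templates with exactly $t$ vertices, let $F$ maximize $\log Z(F)+p|E(F)|$.
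Comparison with the edgeless template shows that the maximum is non-negative, so it suffices to prove that $F$ is complete.
Suppose that a $k$-set $e$ is missing from $F$.

Let $F'$ be obtained from $F$ by deleting all edges that meet $e$ in more than $j$ vertices,
and let $F''$ be obtained by deleting all edges that meet $e$.
At most $2^kt^{k-j-1}$ edges are deleted in the first case and at most $kt^{k-1}$ in the second.
The choice of $F$ gives
\[Z(F')\le e^{2^kt^{k-j-1}p}Z(F)\le 2Z(F),\qquad Z(F'')\le e^{kt^{k-1}p}Z(F)\le\eta^{-1/4}Z(F).\]

Fix the images of the vertices outside $e$ so that they respect $F''$.
The choices for the images of the vertices of $e$ that respect $F'$ form a $j$-cylinder.
Applying Lemma~\ref{lm:cylinder} and averaging, we obtain
\[\theta(F,e)Z(F)\le\frac{p}{8}Z(F')+k^k\eta Z(F'')\le\left(\frac{p}{4}+k^k\eta^{3/4}\right)Z(F).\]
Since $t>k\ge 3$, we have $k^k\eta^{3/4}\le t^{-2k}\le 2^{-k-4}t^{-(k-1)}\le p/4$.
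Hence, $\theta(F,e)\le p/2<1/2$, and so $-\log(1-\theta(F,e))<p$.
By \eqref{eq:add}, the template $F+e$ contradicts the choice of $F$.
\end{proof}

\subsection{Main optimization argument}

For the rest of this section, fix $k$, $t$, $\gamma$, $\beta$, $\eps$ and $H$ as in Theorem~\ref{thm:count}. Set
\[a=(1+\gamma)\beta,\qquad p=2k^k\beta,\qquad\Delta=\binom{t-1}{k-1},\qquad D=\binom{k}{2}\binom{t-2}{k-2}.\]
The assumptions of the theorem imply that
\begin{equation}
pD\le\gamma/10\qquad\mbox{and}\qquad\big(1+2\eps e^{a\Delta}\big)^k\le e^{\gamma/10}.\label{eq:small}
\end{equation}
The \emph{value} of a template $F$ is
\[\Psi(F)=\log Z(F)+a\binom{v(F)}{k}-p\,\overline{e}(F),\]
where $\overline{e}(F)=\binom{v(F)}{k}-|E(F)|$.
Let $\Psi^*$ be the largest value of a template, and call a template \emph{optimal} if its value is $\Psi^*$.
A $k$-set $e$ missing from $F$ is \emph{symmetric} if every $k$-subset of $V(F)$ that meets $e$ in exactly one vertex is an edge of $F$.

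\begin{lemma}
\label{lm:key}
Let $F$ be a template with $\Psi(F)\ge\Psi^*-\xi$, and let $e$ be a $k$-set missing from $F$. Then
\[\theta(F,e)\le K\beta e^{\xi+\gamma/5}\]
with $K=k^k$. If $e$ is symmetric, then the same holds with $K=1$.
\end{lemma}

\begin{proof}
Let $F'$ be obtained from $F$ by deleting all edges that meet $e$ in at least two vertices. At most $D$ edges are deleted.
For $I\subseteq e$, let $F'-I$ be obtained from $F'$ by deleting the vertices of $I$. Then
\[\overline{e}(F'-I)\le\overline{e}(F)+D\qquad\mbox{and}\qquad\binom{v(F)}{k}-\binom{v(F)-|I|}{k}\le|I|\Delta.\]
Since $\Psi(F'-I)\le\Psi^*\le\Psi(F)+\xi$, it follows that
\begin{equation}
Z(F'-I)\le e^{\xi+pD+a\Delta|I|}Z(F).\label{eq:ratio}
\end{equation}

Choose the images of the vertices outside $e$ uniformly at random,
and let $\chi$ be the indicator of the event that they respect $F'-e$.
For $v\in e$, let $U_v$ be the set of possible images of $v$ for which no edge of $F'$ containing $v$ is sent to a bad tuple.
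This set is well defined, since these edges contain no other vertex of $e$.
For the same reason,
\[Z(F'-I)=\EE\Big[\chi\prod_{v\in e\setminus I}\mu(U_v)\Big]\qquad\mbox{for every }I\subseteq e.\]
If $e$ is symmetric, then all the sets $U_v$ are equal.

Every map that respects $F$ also respects $F'$. So Lemma~\ref{lm:product} and \eqref{eq:ratio} give
\begin{align*}
\theta(F,e)Z(F)&\le\EE\Big[\chi\cdot b\Big(\prod_{v\in e}U_v\Big)\Big]
  \le K\beta\,\EE\Big[\chi\prod_{v\in e}\big(\mu(U_v)+2\eps\big)\Big]\\
  &=K\beta\sum_{I\subseteq e}(2\eps)^{|I|}Z(F'-I)
  \le K\beta e^{\xi+pD}\big(1+2\eps e^{a\Delta}\big)^kZ(F).
\end{align*}
The statement now follows from \eqref{eq:small}.
\end{proof}

The general case of Lemma~\ref{lm:key} determines the shape of optimal templates.

\begin{lemma}
\label{lm:complete}
Every optimal template is complete.
\end{lemma}

\begin{proof}
Suppose that $e$ is missing from an optimal template $F$.
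Lemma~\ref{lm:key} with $\xi=0$ gives $\theta(F,e)\le k^k\beta e^{1/5}\le 2p/3$.
Since $p\le 1/10$ by \eqref{eq:small}, we have $-\log(1-\theta(F,e))<p$.
By \eqref{eq:add}, this means that $\Psi(F+e)>\Psi(F)$, which is impossible.
\end{proof}

The symmetric case lets us enlarge them.
Write $K_s$ for the complete $k$-graph on $s$ vertices, which has no edges if $s<k$.

\begin{lemma}
\label{lm:twin}
If $0\le s<t$ and $K_s$ is optimal, then $K_{s+1}$ is optimal.
\end{lemma}

\begin{proof}
Since $\Psi(K_0)=\Psi(K_1)=0$, we may assume that $s\ge 1$.
Let $F$ be obtained from $K_{s+1}$ by deleting the $N=\binom{s-1}{k-2}$ edges that contain two fixed vertices $v$ and $v'$.
Note that $N\le\binom{t-2}{k-2}\le D$.

Map the other $s-1$ vertices at random, and let $\chi$ indicate that they respect $K_{s-1}$.
Let $u$ be the measure of the set of images of $v$ for which no edge of $F$ containing $v$ is sent to a bad tuple.
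Then $Z(K_{s-1})=\EE\chi$, $Z(K_s)=\EE[\chi u]$ and $Z(F)=\EE[\chi u^2]$.
By the Cauchy--Schwarz inequality, $Z(F)\ge Z(K_s)^2/Z(K_{s-1})$.
As $\binom{s+1}{k}-2\binom{s}{k}+\binom{s-1}{k}=N$, we obtain
\begin{equation}
\Psi(F)+pN\ge 2\Psi(K_s)-\Psi(K_{s-1})+aN\ge\Psi^*+aN.\label{eq:twin}
\end{equation}
In particular, $\Psi(F)\ge\Psi^*-\gamma/10$ by \eqref{eq:small}.

Any two $k$-sets missing from $F$ share $v$ and $v'$, so each of them is symmetric.
By Lemma~\ref{lm:key}, each of them satisfies $\theta(F,e)\le\beta e^{3\gamma/10}$.
The union bound gives $Z(K_{s+1})\ge(1-y)Z(F)$, where $y=N\beta e^{3\gamma/10}$.
The first assumption of Theorem~\ref{thm:count} implies that $y\le\gamma/100$, and so
\[-\log(1-y)\le\frac{y}{1-y}\le N\beta e^{2\gamma/5}\le(1+\gamma)\beta N=aN.\]
Together with \eqref{eq:twin}, this yields
\[\Psi(K_{s+1})\ge\Psi(F)+pN+\log(1-y)\ge\Psi^*.\qedhere\]
\end{proof}

\subsection{Conclusion of section}

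The last two lemmas give the counting result.

\thmcount*

\begin{proof}
There are finitely many templates up to isomorphism, so an optimal one exists.
It is complete by Lemma~\ref{lm:complete}, and repeated use of Lemma~\ref{lm:twin} shows that $K_t$ is optimal.
Hence, $\Psi(K_t)\ge\Psi(K_0)=0$, that is, $Z(K_t)\ge\exp\big(-a\binom{t}{k}\big)$.
The theorem follows from \eqref{eq:copies}.
\end{proof}

\section{Main results}
\label{sec:main}

It remains to combine the embedding results with the constructions. We begin with the intermediate range.

\thmmid*

\begin{proof}
The upper bound is Lemma~\ref{lm:blowup}.
For the lower bound, set $L=\log(1/\eps)$ and $\beta=(1-\gamma)L/\binom{t-1}{k-1}$. Then
\[\beta\binom{t-2}{k-2}\le\frac{(k-1)L}{t-1}\le\frac{2k}{A}\qquad\mbox{and}\qquad
  \eps\exp\left((1+\gamma)\beta\binom{t-1}{k-1}\right)=e^{-\gamma^2L}\le e^{-\gamma^2A}.\]
So the assumptions of Theorem~\ref{thm:count} hold if $A$ is large enough,
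and every sufficiently large $(1-\beta,\eps)$-dense $k$-graph contains $K_t^{(k)}$.
Finally, $\beta\ge(1-\gamma)(k-1)!\,L/t^{k-1}$.
\end{proof}

\thmmain*

\begin{proof}
Let $A$ be given by Theorem~\ref{thm:mid} for $\gamma=1/2$.
Set $L=\log(1/\eps)$, $\lambda=\min\{t,1+L\}$ and $\varphi(L)=1-\pi(K_t^{(k)},e^{-L})$.
The function $\varphi$ is non-decreasing, and $t^{-(k-1)}\le\varphi(L)\le 1$ by \eqref{eq:deCaen}.
This settles the case $t<A^2$, so assume that $t\ge A^2$.
\begin{itemize}
\item If $L<A$, then $1\le\lambda\le 1+A$ and $t^{-(k-1)}\le\varphi(L)\le\varphi(A)$.
      Theorem~\ref{thm:mid} gives $\varphi(A)=O(t^{-(k-1)})$.
\item If $A\le L\le t/A$, then $L\le\lambda\le 2L$, and Theorem~\ref{thm:mid} applies directly.
\item If $L>t/A$, then $t/A\le\lambda\le t$.
      Theorem~\ref{thm:mid} gives $\varphi(L)\ge\varphi(t/A)=\Omega(t^{-(k-2)})$,
      and Lemma~\ref{lm:palette} gives $\varphi(L)=O(t^{-(k-2)})$.
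\end{itemize}
In each case, $\varphi(L)=\Theta(\lambda/t^{k-1})$ with constants that depend only on $k$.
\end{proof}

\thmhigh*

\begin{proof}
Lemma~\ref{lm:high} and \eqref{eq:copies} give the lower bound with $c=2^{-k-5}$.
The upper bound $O(\log(1/\eta)/t^{k-1})$ is Lemma~\ref{lm:blowup-high}.
The upper bound $O(t^j/t^{k-1})$ is trivial for $j=k-1$.
For $j\le k-2$, it follows from Lemma~\ref{lm:palette}, since $\pi_j(K_t^{(k)},\eta)\ge\pi_j(K_t^{(k)})$.
\end{proof}

\end{document}
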